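\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\N{\mathbb{N}}
\newcommand\eps{\varepsilon}
\newcommand\cP{\mathcal{P}}
\newcommand\bn{\mathbf{n}}
\newcommand\ba{\mathbf{a}}
\newcommand\bd{\mathbf{d}}
\newcommand\bD{\mathbf{D}}
\newcommand\br{\mathbf{r}}
\newcommand\bp{\mathbf{p}}

\begin{document}

\begin{center}
{\bf THE LEAST AMOUNT OF DIVISIBILITY IN A DENSE SET OF\\ NATURAL NUMBERS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\noindent
Let $A \subset \N$ have upper logarithmic density $\alpha \in (0,1)$, and define
$\lambda$ by $(2\pi)^{-1/2}\int_{-\lambda}^{\lambda} e^{-t^2/2}\,dt = \alpha$.
We show that, along an unbounded sequence of $x$, the set $A$ contains at least
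$$ x \exp\left( (\lambda - o(1)) (\log\log x)^{1/2} \log\log\log x \right)$$
pairs $a \mid b$ with $b \leq x$, and that $\lambda$ cannot be increased. This
determines the optimal constant in a 1966 theorem of Erd\H{o}s, S\'ark\"ozy and
Szemer\'edi. We also find the optimal constant in their theorem on divisibility
chains, and in the finitary form of their iterated logarithm theorem for sets of
positive lower density.

\section{Introduction}

In this paper we find the optimal constants in theorems of Erd\H{o}s, S\'ark\"ozy
and Szemer\'edi \cite{ess1, ess-chain, ess2} on how often the elements of a dense
set of integers are forced to divide each other. Along the way we prove an
analogue, for the divisibility order, of Kleitman's theorem \cite{kleitman} on
the least number of comparable pairs in a family of sets.

We write $\log_k$ for the $k$-fold iterated logarithm, and $\Phi$, $\varphi$ for
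the standard normal distribution function and density.\footnote{We set
$\Phi^{-1}(1) = +\infty$. The letter $p$ always denotes a prime, $\Omega(n)$
counts the prime factors of $n$ with multiplicity, and $\Omega(n;t)$ counts those
not exceeding $t$. Implied constants and $o(1)$ terms may depend on any parameter
that has been declared fixed.} For $A \subset \N$ put
$$ \delta_A(x) \coloneqq \frac{1}{\log x} \sum_{a \in A:\, a \leq x} \frac1a,
\qquad f_A(x) \coloneqq \# \{ (a,b) \in A^2 : a \mid b,\ a < b \leq x \}. $$
The upper logarithmic density of $A$ is $\limsup_{x\to\infty} \delta_A(x)$.

Behrend \cite{behrend} proved that $f_A(x) = 0$ forces
$\delta_A(x) \ll (\log_2 x)^{-1/2}$, and the sharp form
\begin{equation}\label{behrend}
\delta_A(x) \leq (1+o(1)) (2\pi \log_2 x)^{-1/2}
\end{equation}
of this bound was obtained in \cite{ess-prim}. Davenport and Erd\H{o}s \cite{de}
showed that a set of positive upper logarithmic density contains an infinite
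\emph{chain}, that is, an increasing sequence in which each term divides the next.
To describe the quantitative results that followed, we normalize $f_A$ by setting
$$ Q_k(A,x) \coloneqq \frac{\log (f_A(x)/x)}{(\log_{k+1} x)^{1/2} \log_{k+2} x}. $$
Erd\H{o}s, S\'ark\"ozy and Szemer\'edi established the following three statements,
in which $c_1,c_2,c_3$ are positive and depend only on $\alpha$.
\begin{itemize}
\item[(a)] \cite{ess1} If $A$ has upper logarithmic density $\alpha>0$, then
$\limsup_{x \to \infty} Q_1(A,x) \geq c_1$.
\item[(b)] \cite{ess-chain} Such a set contains a chain with at least
$c_2 (\log_2 x)^{1/2}$ terms up to $x$, for arbitrarily large $x$.
\item[(c)] \cite{ess2} If $A$ has lower natural density $\alpha$, where
$\frac{1}{k+1} < \alpha \leq \frac1k$, then
$\liminf_{x \to \infty} Q_k(A,x) \geq c_3$.
\end{itemize}
They also gave examples showing that the growth rates here have the right shape.
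Their work leaves the following problem open, and we know of no later progress on it.

\begin{problem}\label{prob}
What are the optimal values of $c_1$, $c_2$ and $c_3$?
\end{problem}

Since $c_1$ and $c_3$ occur in the exponent of the bound for $f_A(x)$, changing
either one alters that bound by more than any power of $\log_2 x$ or
$\log_{k+1} x$ respectively. For the first two constants we have a complete answer.

\begin{theorem}[Optimal constants for logarithmic density]\label{thm-log}
Fix $0 < \alpha < 1$, and let $\lambda \coloneqq \Phi^{-1}(\frac{1+\alpha}{2})$.
\begin{itemize}
\item[(i)] If $A$ has upper logarithmic density at least $\alpha$, then
\begin{equation}\label{pairs}
\limsup_{x \to \infty} Q_1(A,x) \geq \lambda,
\end{equation}
and $A$ contains a chain $n_1 \mid n_2 \mid \dots$ with
\begin{equation}\label{chains}
\limsup_{x \to \infty} \frac{\#\{i : n_i \leq x\}}{(\log_2 x)^{1/2}} \geq 2\lambda.
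\end{equation}
\item[(ii)] There is a set $A$ of upper logarithmic density $\alpha$ for which
equality holds in \eqref{pairs}, and in which no chain gives strict inequality
in \eqref{chains}.
\end{itemize}
\end{theorem}

If pairs are counted with the logarithmic weight
$$ H_A(x) \coloneqq \sum_{a,b \in A:\ a \mid b,\ a < b \leq x} \frac1b, $$
then we can determine the minimum itself asymptotically, and not just its logarithm.

\begin{theorem}[Main theorem]\label{thm-main}
Fix $C>0$ and $0 < \theta < 1$. Let $L \coloneqq \log_2 x$, and let $J$ be an
integer with $1 \leq J \leq C\sqrt{L}$. Among all sets $A$ with
$$ \delta_A(x) \geq 2\Phi\left(\frac{J+\theta}{2\sqrt L}\right) - 1, $$
the least value of $H_A(x)$ is
\begin{equation}\label{main}
(\theta + o(1))\, \varphi\left(\frac{J}{2\sqrt L}\right) \frac{L^{J-1/2}}{J!} \log x
\end{equation}
as $x \to \infty$, uniformly in $J$.
\end{theorem}

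Kleitman's theorem says that a family of subsets of a finite set, of prescribed
size, has the fewest comparable pairs when it fills the levels closest to the
middle. In the same way, \eqref{main} is attained by taking $J$ consecutive
level sets of $\Omega$ centered near $L$, together with about a proportion
$\theta$ of the next one. The range of Theorem \ref{thm-main} begins just above
the threshold \eqref{behrend}, when $J=1$, and extends to densities as close to
$1$ as we please.

We turn to (c). For $\frac{1}{k+1} < \alpha \leq \frac1k$ define
$$ c(\alpha) \coloneqq \kappa_k \left( \Phi^{-1}(\alpha) + \Phi^{-1}(k\alpha) \right),
\qquad \kappa_1 \coloneqq \frac12, \qquad
\kappa_k \coloneqq \frac{1}{2\sqrt2} \quad (k \geq 2). $$
This increases from $0$ to $+\infty$ as $\alpha$ crosses the interval.

\begin{theorem}[Natural density]\label{thm-nat}
Fix $k \geq 1$ and $\frac{1}{k+1} < \alpha \leq \frac1k$.
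\begin{itemize}
\item[(i)] If the sets $A_x$ satisfy $|A_x \cap [1,y]| \geq (\alpha - o(1)) y$
uniformly for $\sqrt x \leq y \leq x$, then
$\liminf_{x \to \infty} Q_k(A_x,x) \geq c(\alpha)$.
\item[(ii)] If $\alpha < 1/k$, there are sets $A_x$ as in (i) with
$Q_k(A_x,x) \to c(\alpha)$.
\item[(iii)] If $\alpha < 1/k$, there is a single set $A$ of natural density
$\alpha$ with
$$ \liminf_{x \to \infty} Q_k(A,x) \leq c^+(\alpha) \coloneqq
\kappa_k \left( \Phi^{-1}(\alpha^+) + \Phi^{-1}(k\alpha) \right), $$
where $\alpha^+ \coloneqq \frac{1+\alpha}{2}$ for $k=1$ and
$\alpha^+ \coloneqq 1 - (k-1)\alpha$ for $k \geq 2$.
\end{itemize}
\end{theorem}

Thus $c(\alpha)$ is exactly the optimal constant in the finitary form of (c). At
the endpoint $\alpha = 1/k$ it follows that $Q_k(A,x) \to \infty$ for every set of
lower density $\alpha$, so that (c) holds with every constant. For a single set
and $\alpha < 1/k$ we fall short of an exact answer: we show only that the optimal
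$c_3$ lies between $c(\alpha)$ and $c^+(\alpha)$. The difference between these
bounds tends to zero as $\alpha \to 1/k$, while both tend to infinity. The gap
comes from the very small elements of $A$, which the finitary hypothesis allows
one to omit.

\subsection{Methods of proof}

The lower bounds come from random chains, as in Lubell's proof \cite{lubell} of
Sperner's theorem. Such chains are a standard tool for counting comparable pairs
\cite{dgs, dgks, nss}, and Markov chains on the divisibility order were developed
systematically in \cite{alexeev}. For Theorem \ref{thm-main} we start from a
random integer with no prime factor in a certain long range, and repeatedly
multiply it by a random prime $p$ from that range, chosen with probability
proportional to $1/p$. Stopping at a Poisson time reproduces the logarithmic
distribution on $[1,x]$ with an error much smaller than the mass of one level. A
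set with more mass than the $J$ heaviest levels must then meet the chain at
positions at least $J$ apart, and each such meeting accounts for about $L^J/J!$
pairs.

For Theorem \ref{thm-nat}(i) we use a chain of only $k+1$ integers, on widely
separated scales. Multiplying a random integer by $\sigma \sqrt{\log_2 z}$ random
primes up to $z$ shifts its Erd\H{o}s--Kac statistic by $\sigma$, and in the
limit does nothing else. So $k$ members of the chain can be made to lie in $A$
with probability about $\alpha$ or more, and the last with probability about
$\Phi(\Phi^{-1}(\alpha) - \sigma)$ or more. These probabilities sum to more than
$1$ when $\kappa_k \sigma < c(\alpha)$. The case $\sigma = 0$ of this principle
is close to the Tur\'an--Kubilius inequality of Bergelson and Richter
\cite[Proposition 2.1]{br}, combined with Tao's second moment bound \cite{tao}
for products of few primes. We model such products by independent random primes
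as in \cite[Lemma 1]{tao}. Scales of iterated logarithmic size, and examples
defined through the number of prime factors, go back to \cite{ess1, ess2}.

\section{Proof of Theorems \ref{thm-log} and \ref{thm-main}}

Fix $C>0$, let $x$ be large, and write
$$ L \coloneqq \log_2 x, \qquad
G(m) \coloneqq 2\Phi\left(\frac{m}{2\sqrt L}\right) - 1, \qquad
\Delta \coloneqq \frac{\log^2 L}{L}. $$
Note that $\Delta = o(L^{-1/2})$. Let $\cP$ be the set of primes in
$(L^2, x^{1/L^3}]$. By Mertens' theorem,
$$ \Lambda \coloneqq \sum_{p \in \cP} \frac1p = L + O(\log L). $$
Put $\pi_k \coloneqq e^{-\Lambda} \Lambda^k/k!$ and
$\pi(K) \coloneqq \sum_{k \in K} \pi_k$.

\begin{lemma}[Poisson estimates]\label{poisson}
Let $m$ be an integer with $1 \leq m \leq C \sqrt L$.
\begin{itemize}
\item[(i)] If $I$ consists of $m$ consecutive integers and has midpoint
$L + O(\log L)$, then $\pi(I) = G(m) + O(\Delta)$.
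\item[(ii)] If $K$ has at most $m$ elements, then $\pi(K) \leq G(m) + O(\Delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k = \Lambda + u \sqrt\Lambda$ with $u = O(1)$, Stirling's formula gives
$$ \pi_k = \frac{\varphi(u)}{\sqrt\Lambda}
\left( 1 + \frac{u^3 - 3u}{6\sqrt\Lambda} + O\left(\frac1\Lambda\right) \right). $$
By the midpoint rule, $\pi(I)$ differs by $O(1/\Lambda)$ from the integral of
$\varphi(u) (1 + \frac{u^3-3u}{6\sqrt\Lambda})$ over an interval of length
$m/\sqrt\Lambda$ centered at $O(\log L/\sqrt L)$. Moving the center to $0$ changes
the integral of the even part by $O(\Delta)$. The odd part contributes
$O(\log L/L)$. Finally, replacing $\Lambda$ by $L$ costs $O(\log L/L)$. This
proves (i).

The sequence $\pi_k$ is unimodal, so in (ii) the maximum is attained by an
interval $\{k_1,\dots,k_2\}$ of $m$ integers containing $\lfloor\Lambda\rfloor$.
Comparing it with its two neighboring translates gives
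$\pi_{k_1 - 1} \leq \pi_{k_2}$ and $\pi_{k_2+1} \leq \pi_{k_1}$, that is,
$$ \sum_{i=k_1}^{k_2} \log \frac{i}{\Lambda} \leq 0 \leq
\sum_{i=k_1+1}^{k_2+1} \log \frac{i}{\Lambda}. $$
In this range $\log(i/\Lambda) = (i - \Lambda + O(1))/\Lambda$. Hence the midpoint
is $\Lambda + O(1)$, and (i) applies.
\end{proof}

We now build the random chain. Let $\br$ be drawn from the integers $r \leq x$
with no prime factor in $\cP$, with $\P(\br = r) = 1/(Rr)$, where $R \geq 1$ is
the normalizing constant. Let $\bp_1,\bp_2,\dots$ be drawn from $\cP$ with
$\P(\bp_i = p) = 1/(\Lambda p)$, and let $\mathbf N$ have the Poisson law $\pi$.
All of these variables are independent. Define
$$ \bn_k \coloneqq \br \bp_1 \cdots \bp_k, \qquad \bn \coloneqq \bn_{\mathbf N}. $$
If $d$ is a product of $j$ primes of $\cP$, then
\begin{equation}\label{product}
\P(\bp_1 \cdots \bp_j = d) \leq \frac{j!}{\Lambda^j d},
\quad \hbox{with equality when $d$ is squarefree.}
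\end{equation}

\begin{lemma}[The random chain]\label{model}\
\begin{itemize}
\item[(i)] For every $S \subset \N$, we have $\P(\bn \in S) = \delta_S(x) + O(1/L)$.
\item[(ii)] For all $0 \leq k < l$ and $a,b \in \N$,
$$ \pi_k \frac{\Lambda^{l-k}}{(l-k)!}\, \P(\bn_k = a,\ \bn_l = b)
\leq \frac{1 + O(1/L)}{b \log x}. $$
\item[(iii)] If $I$ is as in Lemma \ref{poisson}(i) and
$S = \{ n : \Omega(n) \in I\}$, then $\delta_S(x) = G(m) + O(\Delta)$. Every
single level set $S$ of $\Omega$ has $\delta_S(x) \ll L^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Y \coloneqq R e^\Lambda$. By \eqref{product} we have
$\P(\bn = n) \leq 1/(Yn)$ for all $n$. Equality holds if $n \leq x$ and $n$ is
not divisible by the square of a prime of $\cP$, and the remaining $n \leq x$
have reciprocal sum $O(L^{-2} \log x)$. Summing over $n \leq x$ gives
$Y \geq (1 - O(1/L)) \log x$. On the other hand, Chebyshev's inequality shows that
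$\mathbf N \leq 2L$, and hence $\bn \leq x^{1+2/L^2}$, with probability
$1 - O(1/L)$. Therefore
$$ Y = (1 + O(1/L)) \log x. $$
It follows that $\P(\bn \in S) \geq \delta_S(x) - O(1/L)$ for every $S$. Applying
this also to the complement of $S$ gives (i).

In (ii) the probability vanishes unless $a = rm$ and $b = ad$, where $r$ is a
value of $\br$, and $m$, $d$ are products of $k$ and $l-k$ primes of $\cP$. These
factorizations are unique, so by \eqref{product} the left-hand side is at most
$1/(Yb)$.

For (iii), observe that $\Omega(\bn) = \Omega(\br) + \mathbf N$, and that
$$ \E (3/2)^{\Omega(\br)} \leq \prod_{p \leq x:\ p \notin \cP}
\left(1 - \frac{3}{2p}\right)^{-1} \leq L^{O(1)}. $$
Thus $\Omega(\br) = O(\log L)$ with probability $1 - O(1/L)$. Conditioning on
$\br$, the claims follow from (i), Lemma \ref{poisson}(i), and the bound
$\pi_k \ll L^{-1/2}$.
\end{proof}

The next inequality supplies both of our lower bounds for pairs in this section.
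Its case $J=1$ also recovers \eqref{behrend}.

\begin{proposition}[Supersaturation]\label{supersat}
For every $A \subset \N$ and every integer $1 \leq J \leq C\sqrt L$,
$$ H_A(x) \geq (1+o(1)) \frac{L^J}{J!}
\left( \delta_A(x) - G(J) - O(\Delta) \right) \log x. $$
\end{proposition}

\begin{proof}
We may assume $A \subset [1,x]$. Consider the random set
$$ \mathbf K \coloneqq \{ k : |k - \Lambda| \leq \Lambda/2,\ \bn_k \in A \}. $$
By Lemma \ref{model}(i) and Chebyshev's inequality,
$\E \pi(\mathbf K) \geq \delta_A(x) - O(1/L)$. A pair $(a,b)$ can equal
$(\bn_k,\bn_l)$ for only one choice of $k$ and $l$, since these are the numbers of
prime factors of $a$ and $b$ in $\cP$. Summing Lemma \ref{model}(ii) over the
pairs in $A$ therefore gives
\begin{equation}\label{lym}
(1 + O(1/L)) \frac{H_A(x)}{\log x} \geq
\E \sum_{k,l \in \mathbf K:\ k<l} \pi_k \frac{\Lambda^{l-k}}{(l-k)!}.
\end{equation}
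List the elements of $\mathbf K$ as $k_1 < \dots < k_m$, and retain only the terms
with $(k,l) = (k_i,k_{i+J})$. For these we have $J \leq l-k \leq \Lambda$, and
$\Lambda^j/j!$ is non-decreasing for $j \leq \Lambda$. All but at most $J$
elements of $\mathbf K$ occur as a first coordinate. So by Lemma \ref{poisson}(ii),
the sum in \eqref{lym} is at least
$$ \frac{\Lambda^J}{J!} \sum_{i \leq m-J} \pi_{k_i} \geq
\frac{\Lambda^J}{J!} \left( \pi(\mathbf K) - G(J) - O(\Delta) \right). $$
Take expectations, and note that $\Lambda^J = (1+o(1)) L^J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Write $\nu \coloneqq \varphi(J/(2\sqrt L)) L^{-1/2}$, so that
$\nu \asymp L^{-1/2}$. Then
$$ G(J+\theta) - G(J) = (\theta + o(1)) \nu, \qquad G(J+1) - G(J) = (1+o(1))\nu. $$
The lower bound now follows from Proposition \ref{supersat}.

For the upper bound put $\ell \coloneqq \lfloor L - J/2 \rfloor$. Start with all
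$n \leq x$ such that $\ell \leq \Omega(n) < \ell+J$, and add integers $n \leq x$
with $\Omega(n) = \ell+J$ one at a time until the resulting set $A$ has
$\delta_A(x) \geq G(J+\theta)$. By Lemma \ref{model}(iii) this is possible, and
the added integers have reciprocal sum $(\theta+o(1)) \nu \log x$.

An integer $b$ has at most $\binom{\Omega(b)}{j}$ divisors $a$ with
$\Omega(b/a) = j$. For $j \leq J$, each of the numbers $\binom{\ell+J}{j}$ exceeds
the previous one by a factor $\gg \sqrt L$. Hence an element $b \in A$ with
$\Omega(b) = \ell+i$ has at most $(1+o(1)) \binom{\ell+J}{i}$ divisors in $A$.
Each level has reciprocal sum $O(\nu \log x)$, so the levels with $i<J$ are
negligible, and
$$ H_A(x) \leq (\theta+o(1)) \binom{\ell+J}{J} \nu \log x. $$
Finally,
$$ J! \binom{\ell+J}{J} = \prod_{i=1}^J \left( L + i - \frac J2 + O(1) \right)
= L^J \exp\left( O\left(\frac JL + \frac{J^3}{L^2}\right) \right)
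= (1+o(1)) L^J, $$
which gives \eqref{main}.
\end{proof}

We now prove Theorem \ref{thm-log}, beginning with \eqref{pairs}. Fix
$0 < \lambda' < \lambda$, and let $x \to \infty$ along a sequence on which
$\delta_A(x) \geq \alpha - o(1)$. With
$J \coloneqq \lfloor 2\lambda'\sqrt L \rfloor$ we have
$G(J) \to 2\Phi(\lambda') - 1 < \alpha$. Proposition \ref{supersat} and Stirling's
formula then give
$$ H_A(x) \geq \exp\left( (\lambda' + o(1)) \sqrt L \log L \right) \log x. $$
By partial summation,
$H_A(x) \leq (1 + \log x) \sup_{1 \leq t \leq x} f_A(t)/t$. So some $t \leq x$ has
$f_A(t)/t \geq \exp((\lambda'+o(1)) \sqrt L \log L)$. Such $t$ must tend to
infinity, and they satisfy $Q_1(A,t) \geq \lambda' - o(1)$. This proves
\eqref{pairs}.

For \eqref{chains} we must join finite chains together. As in \cite{de, ess-chain},
we arrange that each piece ends at an integer which still has many multiples in
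$A$. If $P \in \N$ and all prime factors of $m$ are at most $P$, define the
\emph{cylinder of level $P$}
$$ Z(m,P) \coloneqq \{ mr : r \hbox{ has no prime factor } \leq P \}. $$
Its density is $\mu(Z(m,P)) = m^{-1} \prod_{p \leq P} (1 - 1/p)$. We identify these
sets with the cylinders in the product space of sequences of prime exponents, on
which $\mu$ extends to a product of geometric distributions.

By a diagonal argument, choose $x_1 < x_2 < \dots$ tending to infinity so that
$$ g(Z) \coloneqq \lim_{i \to \infty} \frac{\delta_{A \cap Z}(x_i)}{\mu(Z)} \in [0,1] $$
exists for every cylinder $Z$, and $g(\N) \geq \alpha$. Finitely many cylinders of
a given level cover $\N$ apart from a set of arbitrarily small density, so
$g(Z)\mu(Z)$ is countably additive when $Z$ is divided into cylinders of a higher
level. The value of $g$ on the level $P$ cylinder containing a random point is
therefore a bounded martingale in $P$. Call its almost sure limit $g_\infty$.

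If some cylinder has $g(Z) > \alpha$, we call the cylinders with this property
\emph{good}. Otherwise $g$ is identically $\alpha$, and we call every cylinder good.
Let $Z$ be good and let $\eta>0$ be small. We claim that there is a cylinder
$Z' \subset Z$ with $g(Z') \geq \alpha$ such that, for all large $P$, the level $P$
cylinders in $Z'$ which are not good have total measure at most $\eta \mu(Z')$. In
the second case this is trivial. In the first, the event $g_\infty > \alpha$ has
positive measure in $Z$. By L\'evy's zero-one law it has relative measure greater
than $1 - \eta/2$ in some cylinder $Z' \subset Z$ with $g(Z') > \alpha$, and the
claim follows from almost sure convergence.

Now take $x = x_i$ large and $P = \lfloor x \rfloor$. Let $A'$ be the set of
$n \in A \cap Z' \cap [1,x]$ for which $Z(n,P)$ is good. By the claim and Mertens'
theorem, the discarded $n$ have reciprocal sum at most $2\eta\mu(Z') \log x$. Hence
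$\delta_{A'}(x) \geq (\alpha - 3\eta) \mu(Z')$. Once $L^2$ exceeds the level of
$Z'$, each of the events $\bn_k \in Z'$ and $\bn \in Z'$ coincides with
$\br \in Z'$. Lemma \ref{model}(i) then shows that
$$ \E\left( \pi(\{ k : \bn_k \in A' \}) \,\middle|\, \br \in Z' \right)
\geq \alpha - 4\eta. $$
By Lemma \ref{poisson}(ii), $A'$ contains a chain of at least
$(2\lambda - \eps)\sqrt L$ elements, where $\eps>0$ can be made arbitrarily small
by taking $\eta$ small and then $i$ large. If $n$ is the largest element of this
chain, then $Z(n,P)$ is a good cylinder consisting of multiples of $n$. We may
therefore repeat the argument inside $Z(n,P)$. Iterating with $\eps \to 0$ gives
\eqref{chains}.

It remains to prove Theorem \ref{thm-log}(ii). We shall use, here and in the next
section, the bound
\begin{equation}\label{rankin}
\sum_{0 \leq j \leq s\sqrt T} \binom Nj \leq T^{s\sqrt T/2} (1 + T^{-1/2})^N
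\leq B(T,s) \coloneqq \exp\left( \frac s2 \sqrt T \log T + 2\sqrt T \right),
\end{equation}
valid for $T \geq 1$, $s \geq 0$ and integers $0 \leq N \leq 2T$. Choose large
$x_1 < x_2 < \dots$ with $x_{i-1} \leq L_i \coloneqq \log_2 x_i$. Put
$w_i \coloneqq x_i^{1/L_i}$, and let $A$ be the union of the blocks
$$ A_i \coloneqq \{ n \in (w_i,x_i] : |\Omega(n) - L_i| \leq \lambda \sqrt{L_i} \}. $$
For $w_i \leq x \leq x_i$ we have $\log_2 x = L_i + O(\log L_i)$. So
Lemma \ref{model}(iii) gives $\delta_A(x) \leq \alpha + o(1)$ in this range, with
equality at $x = x_i$. Between the blocks $\delta_A$ decreases. Thus $A$ has upper
logarithmic density $\alpha$.

Suppose that $w_i < x \leq w_{i+1}$, so that $L_i \leq (1+o(1)) \log_2 x$. An
element of $A \cap [1,x]$ has at most $L_i$ divisors in the earlier blocks, and by
\eqref{rankin} at most $B(L_i,2\lambda)$ divisors in $A_i$. Hence
$Q_1(A,x) \leq \lambda + o(1)$. Similarly, a chain has $O(\log L_i)$ elements in the
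earlier blocks and at most $2\lambda\sqrt{L_i} + 1$ in $A_i$. This completes the
proof of Theorem \ref{thm-log}.

\section{Proof of Theorem \ref{thm-nat}}

We need the following standard form of the Erd\H{o}s--Kac theorem; see
\cite{billingsley} for the case $y = z$.

\begin{lemma}[Invariance principle]\label{ek}
Let $z \to \infty$, $T \coloneqq \log_2 z$ and $y \geq z^{1/3}$, and let $\bn$ be
uniformly distributed on the integers in $[1,y]$. Then the process
$$ \tau \mapsto T^{-1/2} \left( \Omega(\bn; \exp(e^{\tau T})) - \tau T \right),
\qquad 0 \leq \tau \leq 1, $$
converges in distribution to standard Brownian motion, uniformly in $y$.
\end{lemma}

\begin{proof}
Kubilius' theorem \cite{kubilius, tenenbaum} states that if
$\log y/\log w \to \infty$, then the exponents in $\bn$ of the primes $p \leq w$
are within $o(1)$, in total variation, of independent variables $\xi_p$ with
$\P(\xi_p = m) = (1-1/p)p^{-m}$. Apply this with $w = z^{1/T}$, and then apply the
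Donsker--Prokhorov theorem to the $\xi_p$. The primes in $(w,z]$ contribute
$O(\log T)$ on average, which is negligible.
\end{proof}

We begin with Theorem \ref{thm-nat}(i). For a finite set $\cP$ of primes with
reciprocal sum $\Lambda$, a \emph{random $j$-fold product from $\cP$} is a product
of $j$ independent primes, each equal to $p \in \cP$ with probability
$1/(\Lambda p)$. Its distribution obeys \eqref{product}.

\begin{lemma}[Inserting primes]\label{insert}
Fix $\sigma \geq 0$ and $0 < \gamma < 1$. Let $z \to \infty$ and
$T \coloneqq \log_2 z$. Let $\cP$ be a set of primes up to $z$ with reciprocal sum
$\Lambda = T + o(\sqrt T)$, and let $j = (\sigma + o(1))\sqrt T$ be a positive
integer. Let $\bd$ be a random $j$-fold product from $\cP$. For $y \geq z^j$, let
$\ba$ be uniform on $[1,y/\bd]$ conditionally on $\bd$. Then the following hold
uniformly in $y$.
\begin{itemize}
\item[(i)] If $S \subset [1,y]$ and $|S| \geq \gamma y$, then
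$\P(\ba\bd \in S) \geq \Phi(\Phi^{-1}(\gamma) - \sigma) - o(1)$.
\item[(ii)] If $\sigma = 0$, then $\ba\bd$ is within $o(1)$ of uniform on $[1,y]$
in total variation.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega(n)$ be the number of primes of $\cP$ dividing $n$. Keeping only the
squarefree values of $\bd$, we see from \eqref{product} that for $n \leq y$,
$$ \P(\ba\bd = n) \geq \frac{\rho(n)}{y}, \qquad
\rho(n) \coloneqq \frac{j!}{\Lambda^j} \binom{\omega(n)}{j}. $$
If $\omega(n) = \Lambda + u\sqrt\Lambda$ with $u = O(1)$, then
$$ \rho(n) = \prod_{0 \leq i<j} \left( 1 + \frac{u\sqrt\Lambda - i}{\Lambda} \right)
= \exp\left( \sigma u - \frac{\sigma^2}{2} + o(1) \right). $$
The non-negative quantity $\Omega(n;z) - \omega(n)$ has mean $o(\sqrt T)$ on
$[1,y]$. So by Lemma \ref{ek}, $\rho$ converges in distribution on $[1,y]$ to
$\exp(\sigma \mathbf u - \sigma^2/2)$, where $\mathbf u$ is standard normal. For
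any fixed $c>0$ and any $S \subset [1,y]$, it follows that
$$ \P(\ba\bd \in S) \geq \frac{c|S|}{y} - \frac1y \sum_{n \leq y} (c - \rho(n))_+
= \frac{c|S|}{y} - \E\left( c - e^{\sigma \mathbf u - \sigma^2/2} \right)_+ + o(1). $$
Take $c = \exp(\sigma t - \sigma^2/2)$ with $t = \Phi^{-1}(\gamma)$. The last
expectation then equals $c\gamma - \Phi(t - \sigma)$, which gives (i). When
$\sigma = 0$ we obtain $\P(\ba\bd \in S) \geq |S|/y - o(1)$ for every $S$, which
gives (ii).
\end{proof}

Write $A = A_x$, and fix $s$ with $0 < \kappa_k s < c(\alpha)$. Choose
$\gamma < \alpha$ so close to $\alpha$ that
$s < \Phi^{-1}(\gamma) + \Phi^{-1}(k\gamma)$. Equivalently,
\begin{equation}\label{excess}
k\gamma + \Phi(\Phi^{-1}(\gamma) - s) > 1.
\end{equation}
Define scales $z_k > \dots > z_1$, with $T_i \coloneqq \log_2 z_i$, by
$$ z_k \coloneqq x^{1/\log_2 x}, \qquad
\log z_{i-1} \coloneqq \frac{\sqrt{T_i}}{\log^2 T_i} \quad (2 \leq i \leq k). $$
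Then $T_k \sim \log_2 x$ and $T_{i-1} \sim \frac12 \log T_i$. Consequently
\begin{equation}\label{t1}
\tfrac12 \sqrt{T_1} \log T_1 = (\kappa_k + o(1)) (\log_{k+1} x)^{1/2} \log_{k+2} x.
\end{equation}
Let $\cP_1$ be the set of primes up to $z_1$, and for $i \geq 2$ let $\cP_i$ be the
set of primes in $(z_{i-1},z_i]$. Their reciprocal sums are
$\Lambda_i = T_i + O(\log T_i)$. Put
$$ j_1 \coloneqq \lfloor s\sqrt{T_1} \rfloor, \qquad
j_i \coloneqq \lfloor \sqrt{T_i}/\log T_i \rfloor \quad (2 \leq i \leq k). $$
Let $\bd_1,\dots,\bd_k$ be independent, with $\bd_i$ a random $j_i$-fold product
from $\cP_i$. Write $\bD_i \coloneqq \bd_1 \cdots \bd_i$ and $\bD_0 \coloneqq 1$;
we always have $\bD_k \leq x^{o(1)}$. Given the $\bd_i$, let $\ba_k$ be uniform on
$[1,x/\bD_k]$, and set $\ba_{i-1} \coloneqq \ba_i \bd_i$. This produces a chain
$\ba_k \mid \dots \mid \ba_0$ of distinct integers up to $x$.

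For $1 \leq l \leq k$, let $\ba'_l$ be uniform on $[1,x/\bD_l]$ conditionally on
$\bd_1,\dots,\bd_l$. Lemma \ref{insert}(ii) and downward induction on $l$ show that
\begin{equation}\label{tv}
(\bd_1,\dots,\bd_l,\ba_l) \hbox{ and } (\bd_1,\dots,\bd_l,\ba'_l)
\hbox{ are within $o(1)$ in total variation.}
\end{equation}
The hypothesis on $A$ now gives $\P(\ba_l \in A) \geq \gamma - o(1)$ for
$1 \leq l \leq k$. By \eqref{tv} with $l=1$ and Lemma \ref{insert}(i), we also have
$\P(\ba_0 \in A) \geq \Phi(\Phi^{-1}(\gamma) - s) - o(1)$. In view of
\eqref{excess} and the Bonferroni inequality, there are $0 \leq i < l \leq k$ with
$\P(\ba_i \in A,\ \ba_l \in A) \gg 1$. Using \eqref{tv} once more,
\begin{equation}\label{hit}
\P( \ba'_l \in A,\ \ba'_l \bd_{i+1} \cdots \bd_l \in A ) \gg 1.
\end{equation}

No single pair $(a,b)$ contributes much to \eqref{hit}. Indeed, the sets $\cP_m$
are disjoint, so $b/a$ determines $\bd_{i+1},\dots,\bd_l$. Given all of
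$\bd_1,\dots,\bd_l$, the event $\ba'_l = a$ has probability at most $2\bD_l/x$. So
by \eqref{product}, the contribution of $(a,b)$ is at most
$$ \frac{2\,\E \bD_i}{x} \prod_{m=i+1}^{l} \frac{j_m!}{\Lambda_m^{j_m}}
\leq \frac{2}{x} \cdot \frac{j_l!}{\Lambda_l^{j_l}} \prod_{m<l} z_m^{j_m}. $$
We conclude that
$$ f_A(x) \gg x\, \frac{\Lambda_l^{j_l}}{j_l!} \prod_{m<l} z_m^{-j_m}. $$
If $l=1$, the right-hand side is
$x \exp((s/2 + o(1)) \sqrt{T_1} \log T_1)$. If $l \geq 2$, then
$\sum_{m<l} j_m \log z_m = o(\sqrt{T_l})$, and the right-hand side is
$x \exp((1/2+o(1)) \sqrt{T_l})$, which is far larger. In either case \eqref{t1}
gives $Q_k(A,x) \geq \kappa_k s - o(1)$. This proves Theorem \ref{thm-nat}(i).

Now suppose that $\alpha < 1/k$. We obtain parts (ii) and (iii) from one
construction. Put
$$ q_i \coloneqq \Phi^{-1}\left( 1 - (k+1-i)\alpha \right) \qquad (1 \leq i \leq k+1). $$
Then $q_1 = -\Phi^{-1}(k\alpha) < 0$, $q_{k+1} = +\infty$, and each interval
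$[q_i,q_{i+1})$ has Gaussian measure $\alpha$. Fix a real number $\beta$ and
$h \in (0,+\infty]$, to be chosen later, such that
\begin{equation}\label{params}
\beta \leq h, \qquad \beta < q_2, \qquad \Phi(\beta) - \Phi(\beta - 2h) = \alpha.
\end{equation}
Put $s \coloneqq \beta - q_1$, which is positive because
$\Phi(\beta) \geq \alpha > 1 - k\alpha$. By the reflection principle, the last
condition in \eqref{params} says that a Brownian motion on $[0,1]$ has probability
$\alpha$ of staying below $h$ and finishing below $\beta$.

We redefine the scales, again with $T_i \coloneqq \log_2 z_i$, by
$$ z_k \coloneqq x, \qquad
\log z_{i-1} \coloneqq \sqrt{T_i} \log^3 T_i \quad (1 \leq i \leq k). $$
The estimate \eqref{t1} remains true. Write $v \coloneqq z_1^{1/3}$ and
$X(n) \coloneqq (\Omega(n;z_1) - T_1)/\sqrt{T_1}$. Call $n$ \emph{regular} if
$$ |\Omega(n;t) - \log_2 t| \leq \sqrt{T_i} \log T_i \qquad
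\hbox{for all } 1 \leq i \leq k \hbox{ and } e \leq t \leq \min(n,z_i). $$
Lemma \ref{ek}, applied with $z = \min(y,z_i)$, shows that all but $o(y)$ of the
integers up to $y$ are regular as $y \to \infty$ with $y \leq x$. We define the
following sets of regular integers.
\begin{itemize}
\item $S_0$ consists of the regular $n \in (x/z_0,x]$ such that $X(n) \leq \beta$
and $\Omega(n;t) \leq \log_2 t + h\sqrt{T_1}$ for all $e \leq t \leq z_1$.
\item For $1 \leq i \leq k$, $S_i$ consists of the regular
$n \in (\max(v,x/z_i),\, x/z_{i-1}]$ such that $q_i \leq X(n) < q_{i+1}$.
\item $S_*$ consists of the regular $n \in [3,v]$ such that
$\Omega(n) \geq \log_2 n + q_k \sqrt{\log_2 n}$.
\end{itemize}
The $k+2$ intervals here partition $[3,x]$. By Lemma \ref{ek} and \eqref{params},
each defining condition holds for $(\alpha+o(1))y$ of the integers up to $y$,
whenever $y$ is large and lies in the closure of the corresponding interval. So if
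$$ S \coloneqq S_0 \cup \dots \cup S_k, \qquad S^+ \coloneqq S \cup S_*, $$
then
\begin{equation}\label{density}
|S^+ \cap [1,y]| = (\alpha+o(1)) y \qquad
\hbox{as } y \to \infty, \hbox{ uniformly for } x \geq y.
\end{equation}

\begin{proposition}\label{count}
We have $Q_k(S,x) \leq \kappa_k s + o(1)$. The same bound holds for $S^+$ provided
that $h + \max(0,-q_k) \leq s$.
\end{proposition}

\begin{proof}
Let $b$ be regular, so that $\Omega(b;z_i) \leq 2T_i$ for $1 \leq i \leq k$. For any
$\sigma \geq 0$, the bound \eqref{rankin} has two consequences.
\begin{itemize}
\item[(A)] At most $B(T_i,\sigma)$ divisors $a$ of $b$ satisfy $b/a \leq z_i$ and
$\Omega(b/a) \leq \sigma\sqrt{T_i}$.
\item[(B)] At most $3T_i B(T_i,\sigma)$ divisors $a$ of $b$ satisfy $a \leq z_i$ and
$\Omega(b;a) - \Omega(a) \leq \sigma\sqrt{T_i}$.
\end{itemize}
To see (B), note that $a$ is obtained by deleting at most $\sigma\sqrt{T_i}$ prime
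factors from the part of $b$ composed of primes up to $a$, and that this part takes
at most $2T_i+1$ values as $a$ varies.

We now count the pairs $a \mid b$ in $S^+$ according to the location of $b$. Those
with $b \in S_*$ number at most $v^2 \leq x$.

Suppose that $b \in S_i$ with $1 \leq i \leq k$. Since $a \mid b$ implies
$X(a) \leq X(b)$, we cannot have $a \in S_l$ with $i < l \leq k$. So $a$ lies in
$S_i$ or $S_*$. If $a \in S_i$ and $i<k$, then $a > z_i$ and $b/a \leq z_i$, and
regularity gives
$$ \Omega(b/a) = \Omega(b;z_i) - \Omega(a;z_i) \leq 2\sqrt{T_i} \log T_i. $$
In the remaining cases $a \leq z_i$, and regularity gives the same bound for
$\Omega(b;a) - \Omega(a)$. By (A) and (B), the number of choices for $a$ is at most
$4T_i B(T_i, 2\log T_i) \leq z_{i-1}$. As $b \leq x/z_{i-1}$, these pairs number at
most $x$.

Finally, suppose that $b \in S_0$. The pairs with $a \in S_0$ have $b/a \leq z_0$,
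so there are $O(x \log z_0) \leq x T_1^{O(1)}$ of them. There are none with
$a \in S_l$ and $2 \leq l \leq k$, because $\beta < q_2$. If $a \in S_1$, then
$b/a \leq z_1$ and
$$ \Omega(b/a) = (X(b) - X(a)) \sqrt{T_1} \leq s\sqrt{T_1}, $$
so (A) leaves at most $B(T_1,s)$ choices for $a$. If $a \in S_*$, then
$$ \Omega(b;a) - \Omega(a) \leq h\sqrt{T_1} - q_k\sqrt{\log_2 a}
\leq (h + \max(0,-q_k)) \sqrt{T_1}. $$
Under the additional hypothesis, (B) leaves at most $3T_1 B(T_1,s)$ such choices.
Both claims now follow from \eqref{t1}.
\end{proof}

For Theorem \ref{thm-nat}(ii), take $h = +\infty$ and $\beta = \Phi^{-1}(\alpha)$.
Then \eqref{params} holds because $k\alpha < 1$, and $\kappa_k s = c(\alpha)$. Since
$v \leq x^{1/3}$, it follows from \eqref{density} that $A_x \coloneqq S$ obeys the
hypothesis of (i). Part (i) and Proposition \ref{count} then give
$Q_k(A_x,x) \to c(\alpha)$.

For Theorem \ref{thm-nat}(iii) with $k=1$, take
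$h = \beta = \Phi^{-1}(\frac{1+\alpha}{2})$. Then \eqref{params} holds, and
$h + \max(0,-q_1) = s$. If $k \geq 2$, then $q_k > 0$, and we take
$h = s = \beta - q_1$, where $\beta > q_1$ is the solution of
$$ \Phi(\beta) - \Phi(2q_1 - \beta) = \alpha. $$
This solution exists because the left-hand side increases from $0$ to $1$ for
$\beta \geq q_1$. We have $\beta \leq h$ since $q_1 < 0$, and
$$ \Phi(\beta) < \alpha + \Phi(q_1) = 1 - (k-1)\alpha = \Phi(q_2), $$
so \eqref{params} holds again. In both cases $\beta \leq \Phi^{-1}(\alpha^+)$, and
Proposition \ref{count} gives $Q_k(S^+,x) \leq c^+(\alpha) + o(1)$.

It remains to combine these sets. Choose large $x_1 < x_2 < \dots$ with
$x_{m-1} \leq \log_{k+2} x_m$, and let $A$ agree on $(x_{m-1},x_m]$ with the set
$S^+$ constructed for $x = x_m$. By \eqref{density}, for $x_{m-1} < y \leq x_m$ we
have
$$ |A \cap [1,y]| = |A \cap [1,x_{m-1}]| + \alpha(y - x_{m-1}) + o(y). $$
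Taking $y = x_m$ first, and then general $y$, we see that $A$ has natural density
$\alpha$. The pairs with $a \leq x_{m-1}$ contribute at most $x_m \log_{k+2} x_m$ to
$f_A(x_m)$, which is negligible. Hence $Q_k(A,x_m) \leq c^+(\alpha) + o(1)$, and the
proof of Theorem \ref{thm-nat} is complete.

\end{document}
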